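# Cocycle invariants are diagonal entries of colouring polynomials: a short proof of Eisermann's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisermann proved that the 2-cocycle state-sum invariant of knots defined by a finite connected quandle is a specialization of a knot colouring polynomial. We prove this in under a page, quoting only the Wirtinger presentation and its longitude formula. Quandle colourings and knot group representations arise from one system of equations by eliminating either set of unknowns, and the weight of a colouring is a diagonal entry of the longitude matrix. We also give direct proofs of Eisermann's converse theorem and of his two Yang–Baxter theorems.

## 1. Introduction

### Definitions

Let $K\subset S^3$ be an oriented knot with group $\pi_K$, meridian $m$ and preferred longitude $l$. For a finite group $G$ and $x\in G$, the *colouring polynomial* [E07] is

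$$P_G^x(K)=\sum_{\substack{\rho\colon\pi_K\to G\\ \rho(m)=x}}\rho(l)\ \in\ \mathbb ZG .$$

The longitude commutes with $m$ and lies in the commutator subgroup. Hence $P_G^x(K)\in\mathbb Z\Lambda$, where $\Lambda=C(x)\cap G'$. We write $g^h=h^{-1}gh$.

A *quandle* is a set $Q$ with an operation $*$ such that $a*a=a$, each map $a\mapsto a*b$ is bijective, and $(a*b)*d=(a*d)*(b*d)$. The inverse of $a\mapsto a*b$ is written $a\mapsto a*^{-1}b$. The quandle is *connected* if these maps generate a transitive group.

A *2-cocycle* with values in a multiplicative abelian group $A$ is a map $\lambda\colon Q\times Q\to A$ such that

$$\lambda(a,a)=1,\qquad \lambda(a,b)\,\lambda(a*b,d)=\lambda(a,d)\,\lambda(a*d,b*d).$$

For finite $Q$ it defines the *state sum* $S_Q^\lambda(K)\in\mathbb ZA$ of [CJKLS], recalled in §2.

### The theorems

**Theorem 1.** *Let $Q$ be a finite connected quandle, $A$ any abelian group, and $\lambda\colon Q\times Q\to A$ a 2-cocycle. There are a finite group $G$, an element $x\in G$ and a $\mathbb Z$-linear map $\varphi\colon\mathbb ZG\to\mathbb ZA$ such that*

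$$S_Q^\lambda(K)=|Q|\cdot\varphi\big(P_G^x(K)\big)\qquad\text{for every knot }K.$$

This is Eisermann's main theorem [E07, Theorem 1.11].

Its companions involve *Yang–Baxter operators*. These are automorphisms $c$ of $V\otimes V$ satisfying the braid relation, where $V$ is a free module of finite rank over a commutative ring. A braid $\beta$ on $r$ strands then acts on $V^{\otimes r}$ by an operator $c_\beta$. We write $\operatorname{tr}_2$ for the partial trace over the second factor.

**Theorem 2.** *Let $G$ be a finite group, $x\in G$, and $\Lambda=C(x)\cap G'$. Let $Q=x^{G'}$, with $a*b=a^b$.*

*(a) If $\Lambda$ is abelian, there is a 2-cocycle $\lambda\colon Q\times Q\to\Lambda$ with $S_Q^\lambda=|Q|\cdot P_G^x$.*

*(b) If $\Lambda$ is abelian, there is a Yang–Baxter operator $c$ over $\mathbb Z\Lambda$ with $\operatorname{tr}_2(c^{\pm1})=\mathrm{id}$, such that $\operatorname{tr}c_\beta=|Q|\cdot P_G^x(K)$ whenever $\beta$ closes to the knot $K$.*

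*(c) For arbitrary $\Lambda$, there is a Yang–Baxter operator $c$ over $\mathbb Z$, with $V=\mathbb ZG'$, such that whenever $\beta$ closes to the knot $K$, the partial trace of $c_\beta$ over the factors $2,\dots,r$ is left multiplication by $P_G^x(K)$.*

These are the theorems of [E07, §§3.4, 4.3, 4.2]. There $x^G$ is assumed to generate $G$, in which case $G=\langle x\rangle G'$ and $Q=x^G$. The versions over other commutative ground rings follow by extending scalars.

### Earlier proofs

Eisermann's proof of Theorem 1 passes through the central quandle extension $\tilde Q\to Q$ defined by $\lambda$. Its ingredients are listed in the table below.

The most direct later treatment I know is that of Clark, Dunning and Saito [CDS, §4]. When $\tilde Q$ is connected, they prove independence of the base colour without cohomology. They still quote both lifting results, one from [CENS] and one from [E07], and they state the comparison with $P_G^x$ for connected generalized Alexander quandles.

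Nosaka [N, §7.2] describes the invariant through the adjoint group of $Q$, relying on Eisermann's work; see also [E14]. Garoufalidis and Li [GL, §3.2] recall without proof a related character formula for Yetter–Drinfeld modules.

### What is new

The contribution is a proof of Theorem 1 that uses no quandle extensions, coverings or cohomology groups.

| Ingredient in [E07] | Replacement here |
|---|---|
| The extension $\tilde Q$ [E03, CENS], with compatible augmentations of $Q$ and $\tilde Q$ | One matrix for each element of $Q$ |
| The Lifting Lemma, with separate injectivity and surjectivity proofs, applied to both $Q$ and $\tilde Q$ | Two substitutions in the system (2) |
| Lifting from $Q$ to $\tilde Q$, and the monodromy formula [E03, Lemma 50] | The matrix product (3) |
| Invariance of weights under coboundaries [CJKLS], and triviality of inner automorphisms on cohomology [E05, Lemma 32] | Conjugation by a monomial matrix permutes diagonal entries |

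The proof also gives a formula, (4), for disconnected quandles. It includes a check that $G$ is finite when $A$ is infinite, a point not addressed in [E07].

The objects themselves are known. Our group is isomorphic to Eisermann's $\operatorname{Inn}(\tilde Q)$, and the bijection in Step 2 is the one his Lifting Lemma provides. Monomial matrices attached to cocycles are familiar from the theory of Yetter–Drinfeld modules [G, AG]. The finiteness statement is analogous to the finiteness of the finite enveloping group in [GHV].

For Theorem 2 we write Eisermann's cocycle and operators explicitly, which makes (a) a telescoping product. The passage from (a) to (b) is the observation of Graña [G], extending Freyd and Yetter [FY]; we include its proof.

## 2. Diagrams

Cut a diagram of $K$ at one point to obtain a long diagram, and number its arcs $0,\dots,n$ along the orientation. At the $i$-th undercrossing we pass from arc $i-1$ to arc $i$, under arc $\kappa(i)$, with sign $\varepsilon_i=\pm1$. Let $w=\varepsilon_1+\dots+\varepsilon_n$. For a tuple $g=(g_0,\dots,g_n)$ in any group, put

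$$W_i(g)=g_{\kappa(1)}^{\varepsilon_1}\cdots g_{\kappa(i)}^{\varepsilon_i},\qquad W_0(g)=1.$$

**The Wirtinger presentation** ([BZ, §3B]; for this form see also [CS, §3]). The group $\pi_K$ has generators $y_0,\dots,y_n$ and relations

$$y_i=y_{\kappa(i)}^{-\varepsilon_i}\,y_{i-1}\,y_{\kappa(i)}^{\varepsilon_i}\qquad(1\le i\le n).$$

Moreover $m=y_0=y_n$ and $l=m^{-w}W_n(y)$.

Equivalently, the homomorphisms $\rho\colon\pi_K\to G$ with $\rho(m)=x$ are the tuples $g\in G^{n+1}$ satisfying

$$g_i=x^{W_i(g)}\qquad(0\le i\le n), \tag{W}$$

and then $\rho(l)=x^{-w}W_n(g)$. This is the only result from knot theory that we quote.

**The state sum.** A *colouring* by a quandle $Q$ is a tuple $a\in Q^{n+1}$ with

$$a_i=a_{i-1}*^{\varepsilon_i}a_{\kappa(i)}\qquad(1\le i\le n).$$

It is *closed* if $a_n=a_0$. Closed colourings are the colourings of the uncut diagram. The *weight* of a colouring is $\lambda_1\cdots\lambda_n$, where

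$$\lambda_i=\begin{cases}\lambda(a_{i-1},a_{\kappa(i)})&\text{if }\varepsilon_i=+1,\\[2pt] \lambda(a_i,a_{\kappa(i)})^{-1}&\text{if }\varepsilon_i=-1.\end{cases}$$

The state sum $S_Q^\lambda(K)$ is the sum of the weights of all closed colourings. We need not assume that it is independent of the diagram, since this follows from (4) below.

## 3. Proof of Theorem 1

**Step 1: the matrices.** On the free $\mathbb ZA$-module with basis $(e_a)_{a\in Q}$, define matrices $R_b$, acting on the right, by

$$e_aR_b=\lambda(a,b)\,e_{a*b}.$$

Let $G$ be the group they generate. Each $g\in G$ is monomial, with nonzero entries in $A$. So the rule $e_ag\in A\,e_{a\cdot g}$ defines a right action of $G$ on $Q$, with $a\cdot R_b=a*b$.

Self-distributivity and the cocycle identity together say that $R_bR_d=R_dR_{b*d}$. Since the $R_d$ generate $G$, and since $a*a=a$ and $\lambda(a,a)=1$, we have

$$R_{a\cdot g}=R_a^{\,g},\qquad e_aR_a=e_a\qquad(a\in Q,\ g\in G). \tag{1}$$

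For $q\in Q$, let $\varphi_q\colon\mathbb ZG\to\mathbb ZA$ be the linear map sending each matrix to its $(q,q)$ entry.

**Step 2: one system, two eliminations.** Fix $q\in Q$. Consider the following equations in the unknowns $a\in Q^{n+1}$ and $g\in G^{n+1}$:

$$g_i=R_{a_i},\qquad a_i=q\cdot W_i(g)\qquad(0\le i\le n). \tag{2}$$

Each tuple is given explicitly in terms of the other, so either can be eliminated.

* Eliminating $g$ leaves $a_0=q$ and $a_i=a_{i-1}*^{\varepsilon_i}a_{\kappa(i)}$. These are the equations for a colouring that starts with $q$.
* Eliminating $a$ leaves, by (1), $g_i=R_q^{\,W_i(g)}$. These are the equations (W) for $x=R_q$.

Thus colourings $a$ with $a_0=q$ correspond bijectively to homomorphisms $\rho\colon\pi_K\to G$ with $\rho(m)=R_q$.

For a solution of (2), the definition of $R_b$ gives $e_{a_{i-1}}\,g_{\kappa(i)}^{\varepsilon_i}=\lambda_i\,e_{a_i}$ for either sign $\varepsilon_i$. Since $R_q$ fixes $e_q$,

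$$e_q\,\rho(l)=e_q\,R_q^{-w}\,W_n(g)=\lambda_1\cdots\lambda_n\;e_{a_n}. \tag{3}$$

So the $(q,q)$ entry of $\rho(l)$ is the weight of $a$ if $a$ is closed, and is $0$ otherwise. Summing over $\rho$ and $q$ gives

$$S_Q^\lambda(K)=\sum_{q\in Q}\varphi_q\big(P_G^{R_q}(K)\big). \tag{4}$$

The bijection shows that all these sums are finite, whether or not $G$ is. We have not yet used connectedness.

**Step 3: the terms of (4) are equal.** Let $h\in G$. By (1), conjugation by $h$ maps the homomorphisms with $\rho(m)=R_q$ bijectively to those with $\rho(m)=R_{q\cdot h}$. Since $h$ is monomial and $A$ is abelian, conjugation by $h$ moves the $(q,q)$ entry of a matrix, unchanged, to position $(q\cdot h,\,q\cdot h)$.

Hence the terms of (4) indexed by $q$ and $q\cdot h$ agree. As $Q$ is connected, all the terms agree, and

$$S_Q^\lambda(K)=|Q|\cdot\varphi_q\big(P_G^{R_q}(K)\big).$$

This is the required identity, with $x=R_q$ and $\varphi=\varphi_q$.

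**Finiteness of $G$.** This is obvious if $A$ is finite. In general, let $N$ be the kernel of the action of $G$ on $Q$, and let $k=|Q|!$.

An element of $N$ is a diagonal matrix $\operatorname{diag}(z_a)$, and by (1) it commutes with every $R_b$. Thus $z_a=z_{a*b}$, and by connectedness the matrix is scalar. In particular $R_b^k$ is scalar. It fixes $e_b$, so $R_b^k=1$.

It follows that $(\det g)^k=1$ for all $g\in G$, so every scalar $z\in N$ satisfies $z^{k|Q|}=1$. Also $N$ is finitely generated, because it has finite index in a finitely generated group. A finitely generated abelian torsion group is finite. So $N$ is finite, and therefore so is $G$. ∎

**Remark.** Take $A=1$ and any finite quandle $Q$. Step 2 shows that the number of closed colourings with $a_0=q$ is $\varphi_q\big(P_G^{R_q}(K)\big)$. It also shows that the number of all colourings with $a_0=q$ is the sum of the coefficients of $P_G^{R_q}(K)$. This is Eisermann's theorem on colouring numbers [E07, Theorem 1.10].

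## 4. Proof of Theorem 2

### (a) The weights telescope

The subgroup $H=\langle x\rangle G'$ contains every $G$-conjugate of $x$, and $Q=x^{G'}$ is a conjugacy class of $H$. In particular $Q$ is a quandle.

If $\rho(m)=q\in Q$, then all the $\rho(y_i)$ lie in $H$, and hence in $Q$ by (W). So the homomorphisms $\rho\colon\pi_K\to G$ with $\rho(m)=q$ are exactly the colourings starting with $q$, via $a_i=\rho(y_i)$. They are all closed, since $y_n=y_0$.

For each $a\in Q$ choose $t_a\in G'$ with $x^{t_a}=a$. Define $\lambda(a,b)\in G$ by

$$t_a\,b=x\,\lambda(a,b)\,t_{a*b}. \tag{5}$$

Both $t_ab$ and $t_{a*b}$ conjugate $x$ to $a*b$, so $\lambda(a,b)\in C(x)$. Since $b\equiv x$ modulo $G'$, also $\lambda(a,b)\in G'$. Thus $\lambda$ takes values in $\Lambda$.

The equation $t_aa=xt_a$ gives $\lambda(a,a)=1$. Applying (5) twice to each side of $t_a\,b\,d=t_a\,d\,(b*d)$ gives

$$x^2\,\lambda(a,b)\,\lambda(a*b,d)\;t_{(a*b)*d}=x^2\,\lambda(a,d)\,\lambda(a*d,b*d)\;t_{(a*b)*d}.$$

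So $\lambda$ is a 2-cocycle.

For a colouring starting with $q$, equation (5) gives, for either sign,

$$t_{a_{i-1}}\,a_{\kappa(i)}^{\varepsilon_i}\,t_{a_i}^{-1}=x^{\varepsilon_i}\lambda_i .$$

The product of these equations telescopes to $t_qW_n(a)\,t_q^{-1}=x^w\lambda_1\cdots\lambda_n$. As $t_q\,q\,t_q^{-1}=x$, this says that

$$\lambda_1\cdots\lambda_n=t_q\,\rho(l)\,t_q^{-1}.$$

When $\rho$ runs through the homomorphisms sending $m$ to $q$, the conjugate $t_q\rho\,t_q^{-1}$ runs through those sending $m$ to $x$. So each $q\in Q$ contributes $P_G^x(K)$ to the state sum. ∎

### (b) A state sum is a trace

Let $Q$ be any finite quandle with a 2-cocycle $\lambda$ valued in $A$. Let $V$ be the free $\mathbb ZA$-module on $Q$, and put

$$c(a\otimes b)=\lambda(a,b)\;b\otimes(a*b).$$

This map is invertible, with

$$c^{-1}(a\otimes b)=\lambda(b*^{-1}a,\,a)^{-1}\;(b*^{-1}a)\otimes a.$$

The two sides of the braid relation send $a\otimes b\otimes d$ to multiples of $d\otimes(b*d)\otimes((a*b)*d)$. The coefficients are

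$$\lambda(a,b)\,\lambda(a*b,d)\,\lambda(b,d)\qquad\text{and}\qquad\lambda(b,d)\,\lambda(a,d)\,\lambda(a*d,b*d),$$

which agree by the cocycle identity.

The second basis factor of $c^{\pm1}(a\otimes b)$ equals $b$ only if $a=b$, and $c$ fixes $a\otimes a$. Hence $\operatorname{tr}_2(c^{\pm1})=\mathrm{id}$.

Number the strands of a braid so that, at a positive crossing, the second incoming strand passes over. Then $c^{\pm1}$ applies the colouring rule at a crossing of sign $\pm1$ and multiplies by that crossing's factor $\lambda_i$.

Thus $c_\beta$ propagates a tuple of colours through $\beta$. Its diagonal entry at that tuple is the weight of the resulting colouring if the colours close up, and is $0$ otherwise. Therefore $\operatorname{tr}c_\beta=S_Q^\lambda(K)$. Taking the cocycle from (a) proves (b). ∎

### (c) The same elimination for long knots

Give $G'$ the operation $u*v=x^{-1}u\,x^v$. This is the generalized Alexander quandle of [J]; it is identified with Eisermann's covering quandle by $u\mapsto(x^u,u)$. Idempotence and invertibility are immediate. Self-distributivity holds because $(u*v)*z$ and $(u*z)*(v*z)$ both equal $x^{-2}u\,x^vx^z$.

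Let $c$ be the operator from (b) for this quandle and $A=1$. Closing the strands $2,\dots,r$ of $\beta$ gives a long diagram of $K$. By the description of $c_\beta$ in (b), the partial trace sends $u\in G'$ to $\sum u_n$, summed over the colourings $(u_0,\dots,u_n)$ of this diagram with $u_0=u$.

Consider the following system, with all unknowns $g_i,u_i$ in $G$:

$$g_i=x^{u_i},\qquad u_i=x^{-(\varepsilon_1+\dots+\varepsilon_i)}\,u\,W_i(g)\qquad(0\le i\le n).$$

* Eliminating the $g_i$ leaves $u_0=u$ and $u_i=x^{-\varepsilon_i}\,u_{i-1}\,(x^{u_{\kappa(i)}})^{\varepsilon_i}$. These equations force $u_i\in G'$, and they define the colourings starting with $u$.
* Eliminating the $u_i$ leaves (W) for the homomorphisms with $\rho(m)=x^u$.

Under this bijection,

$$u_n=x^{-w}\,u\,W_n(g)=u\,\rho(l)=\big(u\,\rho(l)\,u^{-1}\big)\,u.$$

The conjugate $u\rho\,u^{-1}$ runs through the homomorphisms sending $m$ to $x$. Hence $\sum u_n=P_G^x(K)\,u$. ∎
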